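\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{range}
\numberwithin{equation}{section}

\begin{document}

\title{On Matrix Riccati Diffusions and the Critical Inflation of Ensemble Kalman-Bucy Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much multiplicative inflation the ensemble Kalman-Bucy filter with perturbed observations needs in order to track an unstable signal. The signal is linear, of any dimension, partially observed, and has stationary ergodic coefficients. The number $m$ of members is fixed and may be far smaller than the dimension. Let $n_0$ be the number of non-negative Lyapunov exponents, $h$ the sum of the positive ones, and $\delta$ the inflation rate. Under a detectability condition, we prove that the filter is exponentially stable, with an error that is tight over all times, if $m>n_0$ and $m\delta>h$. If one exponent vanishes, as it does along a chaotic flow, both conclusions fail when $m\leq n_0$ or $m\delta<h$ (the second for non-degenerate signal noise). For an SRB measure the critical inflation is therefore the Kolmogorov-Sinai entropy divided by the ensemble size. We also compute the exact decay rate of every eigenvalue of the sample covariance. Finally, we give a self-tuning inflation that comes arbitrarily close to the critical value, and under which the sample covariance has a closed-form law.
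\end{abstract}

\section{Introduction}

Fix integers $d,q,N\geq1$ and a number $\delta\geq0$. Let $A_t\in\RR^{d\times d}$ and $H_t\in\RR^{q\times d}$ be matrix-valued paths, and put $S_t:=H_t'H_t$. We study the matrix Riccati diffusion
\begin{equation}\label{ricc}
dP_t=\left[(A_t+\delta I)P_t+P_t(A_t+\delta I)'-P_tS_tP_t\right]dt+\frac1{\sqrt N}\left[P_tH_t'\,d\overline W_t\,P_t^{1/2}+P_t^{1/2}\,d\overline W_t'\,H_tP_t\right],
\end{equation}
where $\overline W$ is a $q\times d$ Wiener process, together with the exponential semigroup
\begin{equation}\label{semigroup}
\partial_t\Ea_{s,t}=(A_t-P_tS_t)\,\Ea_{s,t},\qquad \Ea_{s,s}=I,\qquad \Ea_t:=\Ea_{0,t}.
\end{equation}
For $d=1$ and constant coefficients, (\ref{ricc}) is the equation of Bishop, Del Moral, Kamatani and R\'emillard~\cite{BDKR} with $(R,U,V)=(0,0,S)$, $\epsilon=2/\sqrt N$, and $A+\delta$ in place of $A$. Our question is for which pairs $(N,\delta)$ the semigroup decays.

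\subsection{The Ensemble Kalman-Bucy Filter}

Consider the signal and the observation
\begin{equation}\label{model}
d\mathscr X_t=A_t\mathscr X_t\,dt+R^{1/2}\,d\mathscr W_t,\qquad d\mathscr Y_t=H_t\mathscr X_t\,dt+d\mathscr V_t,
\end{equation}
with $R\geq0$. The covariance of the observation noise has been absorbed in $H_t$. The filter with perturbed observations~\cite{BLE} and multiplicative inflation~\cite{AA} has $m:=N+1$ members
\begin{equation}\label{enkf}
dX^i_t=A_tX^i_t\,dt+\delta\,(X^i_t-\overline X_t)\,dt+P_tH_t'\left[d\mathscr Y_t-H_tX^i_t\,dt-d\mathscr V^i_t\right],
\end{equation}
where
$$
\overline X_t:=\frac1m\sum_{i}X^i_t,\qquad P_t:=\frac1N\sum_i(X^i_t-\overline X_t)(X^i_t-\overline X_t)'.
$$
The Wiener processes $\mathscr W,\mathscr V,\mathscr V^1,\dots,\mathscr V^m$ are standard and independent. The term in $\delta$ is the continuous-time form of multiplying the deviations from the mean by $1+\delta\Delta$ at each step of length $\Delta$. The members follow the deterministic model, and inflation is the only protection against sampling error and model error.

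The sample covariance is a weak solution of (\ref{ricc}). With $\overline{\mathscr V}:=m^{-1}\sum_i\mathscr V^i$, the error $Z_t:=\overline X_t-\mathscr X_t$ is the Ornstein-Uhlenbeck process with random coefficients
\begin{equation}\label{error}
dZ_t=(A_t-P_tS_t)Z_t\,dt+P_tH_t'\,d(\mathscr V_t-\overline{\mathscr V}_t)-R^{1/2}\,d\mathscr W_t.
\end{equation}

\subsection{Objectives}

A user of (\ref{enkf}) has to choose $m$ and $\delta$, and does so by trial and error. We identify the region of the $(m,\delta)$ plane in which the filter works. Three lines of earlier work bear on this question.

\subsubsection{Long-Time Stability}

Del Moral and Tugaut~\cite{DT} proved time-uniform estimates for stable signals. The article~\cite{BDKR} allowed unstable scalar signals, and showed that the exponent of (\ref{semigroup}) is negative in the stationary regime for $N>4$. Bishop and Del Moral~\cite{BD19} treated fully observed multivariate signals with large $N$; see the review~\cite{BD23}. In discrete time, Del Moral, Nasri and R\'emillard~\cite{DNR} control the sample covariance for $N>d+1$, and the sample mean under a contraction condition on the signal. In these works the members also sample the signal noise.

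For nonlinear models, boundedness or accuracy is known under suitably strong additive or adaptive inflation~\cite{KLS,TMK,SW}. All of these are sufficient conditions, and none locates the point at which the filter starts to fail.

\subsubsection{The Unstable Subspace}

For deterministic dynamics, the Kalman covariance concentrates on the $n_0$ unstable and neutral Lyapunov directions. This was observed by Trevisan and Palatella~\cite{TP} and proved by Bocquet et al.~\cite{BGACGJ}. It is the origin of the rule that $n_0+1$ members are needed; see also~\cite{GH,NMEA}, and~\cite{GCB} for model error. Cheng, Sanz-Alonso and Waniorek~\cite{CSW} recently proved time-uniform accuracy of square-root filters without inflation, for hyperbolic deterministic signals and ensembles that may be much smaller than the dimension.

The proofs in~\cite{BGACGJ,CSW} use the fact that the covariance obeys the deterministic Riccati recursion. Perturbing the observations destroys this property. We show that it also changes the answer: without inflation, no ensemble size that depends on $n_0$ and $d$ alone is sufficient.

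\subsubsection{Sampling Error and Inflation}

Sampling error makes the ensemble too narrow. Sacher and Bartello~\cite{SB} computed this bias for one analysis step and derived an inflation that corrects it. Other corrections are given in~\cite{Bocquet11} and, for scalar models, in~\cite{PS}. We compute the effect of the sampling error accumulated over infinite time, exactly and for every $N$. We know of no earlier sharp threshold for the inflation. Our condition $m\delta>h$ has the same form as the data-rate theorem of control theory~\cite{NE}, although we do not use that theory.

\subsubsection{Remarks}

The mechanism is as follows. Spurious correlations shrink the ensemble in every direction at the same rate $\tr(P_tS_t)/(2N)$. A balance of volumes forces the time average of this rate to take a value that depends only on $m$, $\delta$ and the Lyapunov exponents. Measured in the metric of the ensemble, the error grows no faster than this rate minus $\delta$.

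Passing to the inverse covariance is an idea from~\cite{BDKR,BD19}. The bound of the mean covariance by the Riccati flow is also found there. The determinant calculus is that of Wishart processes~\cite{Bru}.

Our results have the following limits. They concern continuous time and members without additive noise. The boundary case $m\delta=h$ is not decided in general. If no exponent vanishes and $m>n_0+1$, the condition $m\delta>h$ is sufficient but need not be necessary. For nonlinear signals we let the noise tend to zero before the time tends to infinity.

\subsection{Some Preliminary Notation and Hypotheses}

We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|$ for the operator norm, and $\lambda_1(P)\geq\lambda_2(P)\geq\dots$ for the eigenvalues of a symmetric matrix. The propagator of $A$ is defined for all real $s,t$ by $\partial_t\Phi_{s,t}=A_t\Phi_{s,t}$ and $\Phi_{s,s}=I$, and $\Phi_t:=\Phi_{0,t}$.

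\begin{itemize}
\item[(H1)] The process $(A_t,H_t)_{t\in\RR}$ is continuous, bounded, stationary and ergodic. The initial members are i.i.d.\ Gaussian with a positive definite covariance. The coefficients, $\mathscr X_0$, the initial members and the Wiener processes are independent.
\item[(H2)] The solution of $\partial_t\Pi_t=(A_t+\delta I)\Pi_t+\Pi_t(A_t+\delta I)'-\Pi_tS_t\Pi_t$ with $\Pi_0=I$ is almost surely bounded on $[0,\infty[$.
\end{itemize}
Hypothesis (H1) covers constant coefficients, periodic ones with a uniform phase, and the linearisation of a flow along a typical orbit. Hypothesis (H2) asks that the exact Kalman-Bucy filter with the same inflation has a bounded covariance. It holds if $(A+\delta I,H)$ is uniformly detectable. It holds for every $\delta$ under uniform observability, that is, if for some $\tau,\alpha>0$
\begin{equation}\label{obs}
\int_{t-\tau}^t\Phi_{t,s}'S_s\Phi_{t,s}\,ds\geq\alpha I\quad\mbox{for all }t.
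\end{equation}
Indeed, $\Pi_t^{-1}\geq O_t$, where $O_t:=\int_0^te^{-2\delta(t-s)}\Phi_{t,s}'S_s\Phi_{t,s}\,ds$.

Let $a_1\geq\dots\geq a_d$ be the Lyapunov exponents of $\Phi$, and let $a_{d+1}:=-\infty$. For constant $A$ these are the real parts of its eigenvalues. We set
$$
n_0:=\#\{j:a_j\geq0\},\qquad h:=\sum_ja_j^+,\qquad r:=N\wedge d,\qquad D_t:=\diag(e^{a_1t},\dots,e^{a_dt}).
$$
We use the two-sided multiplicative ergodic theorem~\cite[Chapter 3]{Arnold} in the following form. There is a random invertible matrix $\mathbf b=(b_1,\dots,b_d)$, whose columns are adapted to the Oseledets splitting, such that almost surely
\begin{equation}\label{oseledets}
\Phi_t\,\mathbf b=\Theta^\circ_tD_t,\qquad \log\|(\Theta_t^\circ)^{\pm1}\|=o(|t|)\quad\mbox{as }t\to\pm\infty.
\end{equation}

The $\sigma$-field $\Fa_0$ contains the whole path of the coefficients and the initial data, and $\Fa_t$ adds the Wiener processes up to time $t$. The letter $K$ denotes a finite $\Fa_0$-measurable number that does not depend on time and may change from line to line. The symbols $o(\cdot)$ denote almost sure asymptotics. In a differential inequality, $dM_t$ denotes the increment of a continuous local martingale.

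\section{Statement of the Main Results and Article Organisation}

\subsection{A Threshold Theorem}

\begin{theo}\label{t-main}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[(i)] Suppose that $m>n_0$ and $m\delta>h$. Then, for every $R\geq0$,
$$
\limsup_{t\to\infty}\frac1t\log\|\Ea_t\|<0\ \mbox{ a.s.}\qquad\mbox{and}\qquad\lim_{x\to\infty}\,\sup_{t\geq0}\,\PP(|Z_t|>x)=0.
$$
\item[(ii)] Suppose that $m\leq n_0$, or that $m\delta<h$ and some $a_j$ is zero, or that $m\delta<h$ and $m=n_0+1$. Then $\liminf_{t}t^{-1}\log\|\Ea_t\|\geq0$ a.s. If $R$ is positive definite, then also
$$
\lim_{T\to\infty}\frac1T\int_0^T\PP(|Z_t|\leq x)\,dt=0\quad\mbox{for every }x>0.
$$
\end{enumerate}
\end{theo}

An autonomous flow has a zero exponent along every recurrent bounded orbit other than an equilibrium. For its linearisation the critical inflation is thus exactly
$$
\delta_c=h/m.
$$
This value does not depend on the dimension, on the sensors or on the signal noise. For an SRB measure, $h$ is the Kolmogorov-Sinai entropy~\cite{LY}.

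\subsection{Collapse and Stability Theorems}

Both sides of the threshold are governed by the number
\begin{equation}\label{beta}
\beta:=\max_{0\leq k\leq r}\frac{a_1+\dots+a_k-m\delta}{m+k},\qquad\mbox{which satisfies}\qquad m(\beta+\delta)=\sum_{j\leq r}(a_j-\beta)^+.
\end{equation}
If $m>n_0$, then $\beta$ has the sign of $h-m\delta$.

\begin{theo}\label{t-spectrum}
Assume {\rm(H1)} and {\rm(H2)}. Almost surely, $P_t$ has rank $r$ for all $t$, and
$$
\lim_{t\to\infty}\frac1t\int_0^t\tr(P_sS_s)\,ds=2N(\beta+\delta),\qquad\lim_{t\to\infty}\frac1t\log\lambda_j(P_t)=-2(\beta-a_j)^+\quad(j\leq r).
$$
\end{theo}

So the ensemble collapses exponentially fast in all directions whose exponent is below $\beta$, including unstable ones. To describe the effect on the filter, we put
$$
a_\star:=\max\{a_j:\ j>r\ \mbox{ or }\ a_j<\beta\},\qquad a^\star:=\beta\vee a_{r+1},
$$
with $\max\emptyset=-\infty$. No exponent lies strictly between these two numbers.

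\begin{theo}\label{t-exponent}
Assume {\rm(H1)} and {\rm(H2)}. Almost surely,
$$
a_\star\leq\liminf_{t\to\infty}\frac1t\log\|\Ea_t\|\leq\limsup_{t\to\infty}\frac1t\log\|\Ea_t\|\leq a^\star.
$$
If $N\leq d$ and $a_N\geq\beta$, the limit exists and equals $a^\star$. Moreover, there is a constant $C_0$ such that $\PP(|Z_t|\leq x\|\Ea_t\|)\leq C_0x$ for all $t,x>0$.
\end{theo}

Two examples with $\delta=0$ show how much the dimension matters. For $d=1$ and $A=a>0$, Theorem~\ref{t-spectrum} gives $t^{-1}\log\Ea_t\to a(2-N)/(2+N)$, so four members always give stability. Now take $d=2$, $H=I$ and $A=\diag(1,a)$ with $0<a<1/(m+1)$. Then $a_\star\geq a$, so the error grows exponentially. Hence no ensemble size works for all fully observed planar signals.

\subsection{Applications to Ensemble Kalman Filters}

The entropy $h$ is seldom known. The following rule does not need it.

\begin{theo}\label{t-tuned}
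Assume {\rm(H1)} and (\ref{obs}), and let $\delta>0$. In (\ref{enkf}), replace $\delta$ by
$$
\delta_t:=\delta+\tr(P_tS_t)/(2N).
$$
Then the filter exists for all time, and almost surely
$$
\limsup_{t\to\infty}\frac1t\log\|\Ea_t\|\leq(-\delta)\vee a_{r+1},\qquad\lim_{t\to\infty}\frac1t\int_0^t\delta_s\,ds=\delta+\frac1m\sum_{j\leq r}(a_j+\delta)^+.
$$
If $N\geq d$, then given $\Fa_0$ the matrix $NP_t^{-1}$ is non-central Wishart. It has the law of $\Xi\Xi'$, where $\Xi$ has $N+d+2$ independent Gaussian columns with covariance $O_t$, and $(\EE\Xi)(\EE\Xi)'=Ne^{-2\delta t}\Phi_{t,0}'P_0^{-1}\Phi_{t,0}$.
\end{theo}

For $m>n_0$ this filter is stable for every $\delta>0$, and its mean inflation tends to $h/m$ as $\delta\downarrow0$. Suppose also that $N\geq d$, that the coefficients are constant, and that $a_d+\delta>0$. Then $P_t$ converges in law to the inverse Wishart density proportional to
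$$
(\det P)^{-(N+2d+3)/2}\exp\left[-\tfrac N2\tr\left(O_\infty^{-1}P^{-1}\right)\right].
$$
This is a multivariate counterpart of the scalar stationary laws in~\cite{BDKR}.

We turn to nonlinear models. Let $\mathsf F:\RR^d\to\RR^d$ and $\mathsf H:\RR^d\to\RR^q$ be of class $C^2$. Let $\mu$ be a compactly supported ergodic invariant probability of the flow $\dot x_t=\mathsf F(x_t)$, not carried by an equilibrium, and let $x_0\sim\mu$. Consider
\begin{equation}\label{nonlinear}
\begin{aligned}
d\mathscr X_t&=\mathsf F(\mathscr X_t)\,dt+\varepsilon R^{1/2}d\mathscr W_t,\qquad d\mathscr Y_t=\mathsf H(\mathscr X_t)\,dt+\varepsilon\,d\mathscr V_t,\\
dX^i_t&=\mathsf F(X^i_t)\,dt+\delta(X^i_t-\overline X_t)\,dt+\varepsilon^{-2}P^{\mathsf H}_t\left[d\mathscr Y_t-\mathsf H(X^i_t)\,dt-\varepsilon\,d\mathscr V^i_t\right].
\end{aligned}
\end{equation}
Here $P^{\mathsf H}_t$ is the sample cross-covariance of the $X^i_t$ and the $\mathsf H(X^i_t)$. We take $\mathscr X_0=x_0$ and $X_0^i=x_0+\varepsilon\zeta^i$, with independent standard Gaussian $\zeta^i$. After an explosion the error counts as infinite.

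\begin{cor}\label{c-nonlinear}
Assume that $(A_t,H_t):=(\nabla\mathsf F(x_t),\nabla\mathsf H(x_t))$ satisfies {\rm(H2)}, that $R$ is positive definite, and that $m\delta\neq h$. Then
$$
\lim_{x\to\infty}\,\sup_{t\geq0}\,\limsup_{\varepsilon\to0}\,\PP\left(|\overline X_t-\mathscr X_t|>x\varepsilon\right)=0\quad\Longleftrightarrow\quad m>n_0\ \mbox{ and }\ m\delta>h.
$$
\end{cor}

Section~\ref{s-prop} derives the stochastic calculus on which everything rests. Theorem~\ref{t-spectrum} is proved in Section~\ref{s-spectrum}, and Theorems~\ref{t-exponent} and~\ref{t-main} in Sections~\ref{s-stab} and~\ref{s-ou}. Section~\ref{s-enkf} treats the two applications. The tightness estimate is proved in the appendix.

\section{Properties of the Riccati Diffusion}\label{s-prop}

Except in Lemma~\ref{l-moment}, the inflation $\delta_t$ in this section is either the constant $\delta$ or the rule of Theorem~\ref{t-tuned}. We set
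$$
c_t:=\frac{\tr(P_tS_t)}{2N},\qquad\gamma_t:=\int_0^tc_s\,ds,\qquad g_t:=\gamma_t-\int_0^t\delta_s\,ds.
$$

\subsection{Reduction to the Span of the Ensemble}

Let $\mathsf O$ be an $m\times N$ matrix whose columns are orthonormal and orthogonal to $(1,\dots,1)'$. Put $\mathbf X_t:=(X^1_t,\dots,X^m_t)\mathsf O$ and $W_t:=-(\mathscr V^1_t,\dots,\mathscr V^m_t)\mathsf O$. Then $W$ is a $q\times N$ Wiener process independent of $(\mathscr W,\mathscr V,\overline{\mathscr V})$, and
\begin{equation}\label{anomaly}
P_t=\mathbf X_t\mathbf X_t'/N,\qquad d\mathbf X_t=(A_t+\delta_tI-P_tS_t)\mathbf X_t\,dt+P_tH_t'\,dW_t.
\end{equation}
This yields (\ref{ricc}). For constant inflation, $e^{-Kt}\tr P_t$ is a non-negative local supermartingale, so there is no explosion. For the self-tuning rule we work up to the explosion time, which is shown to be infinite in Section~\ref{s-enkf}.

Equation (\ref{anomaly}) has the form $d\mathbf X_t=A_t\mathbf X_t\,dt+\mathbf X_t\,dJ_t$, where $J$ is a continuous $N\times N$ semimartingale. Hence $\mathbf X_t=\Phi_t\mathbf X_0Y_t$, where $dY_t=Y_t\,dJ_t$ and $Y_0=I$. The matrix $Y_t$ is invertible, so $\ran P_t=\Phi_t\ran P_0$.

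The columns of $\mathbf X_0$ are i.i.d.\ non-degenerate Gaussian vectors. So $\ran P_0$ is almost surely a complement of the span of $b_{r+1},\dots,b_d$. For $j\leq r$, let $e_j$ be the vector of $\ran P_0$ that differs from $b_j$ by an element of this span. For $j>r$, let $e_j:=b_j$. Then $\mathbf e:=(e_1,\dots,e_d)=\mathbf b(I+\mathsf N)$, where $\mathsf N_{ij}=0$ unless $i>r\geq j$. The matrices $D_t(I+\mathsf N)^{\pm1}D_t^{-1}$ are bounded for $t\geq0$, so (\ref{oseledets}) gives
\begin{equation}\label{basis}
\Phi_t\,\mathbf e=\Theta_tD_t,\qquad\log\|\Theta_t^{\pm1}\|=o(t)\quad\mbox{as }t\to+\infty.
\end{equation}
Let $\theta^j_t$ be the transpose of the $j$-th row of $(\Phi_t\mathbf e)^{-1}$. Then $\partial_t\theta^j_t=-A_t'\theta^j_t$ and $|\theta^j_t|=e^{-a_jt+o(t)}$. We write
$$
U_t:=\Phi_t(e_1,\dots,e_r),\qquad C_t:=H_tU_t,\qquad P_t=U_tG_tU_t',\qquad Q_t:=G_t^{-1},
$$
where $G_t$ is a positive definite $r\times r$ matrix. Note that $|C_tG_t^{1/2}|^2=2Nc_t$. For $z=U_ty$ we put $\|z\|_t^2:=y'Q_ty$. This is the Mahalanobis norm on $\ran P_t$, and
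\begin{equation}\label{norms}
\lambda_r(P_t)\,\|z\|_t^2\leq|z|^2\leq\|P_t\|\,\|z\|_t^2.
\end{equation}

\begin{lem}\label{l-ito}
There is a $q\times r$ Wiener process $B$ such that
\begin{equation}\label{dQ}
dQ_t=\left[\left(1+\frac{r+2}N\right)C_t'C_t+2(c_t-\delta_t)\,Q_t\right]dt-\frac1{\sqrt N}\left[C_t'\,dB_t\,Q_t^{1/2}+Q_t^{1/2}\,dB_t'\,C_t\right].
\end{equation}
For $1\leq k\leq r$, the leading $k\times k$ block $G^{(k)}_t$ of $G_t$ satisfies
\begin{equation}\label{logdet}
\log\det G^{(k)}_t\geq\log\det G^{(k)}_0-2m\gamma_t-2kg_t+M^k_t,\qquad\langle M^k\rangle_t\leq8\gamma_t,
\end{equation}
where $M^k$ is a continuous local martingale started at $0$. For $k=r$ both inequalities are equalities.
\end{lem}

\begin{proof}
Write $\mathbf X_t=U_t\xi_t$, so that $G=\xi\xi'/N$ and $d\xi=(\delta_tI-GC'C)\xi\,dt+GC'\,dW$. By L\'evy's theorem, $dB:=N^{-1/2}\,dW\,\xi'G^{-1/2}$ defines a Wiener process. With $L:=CG^{1/2}$ we get
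\begin{equation}\label{dG}
G^{-1/2}\,dG\,G^{-1/2}=(2\delta_tI-L'L)\,dt+N^{-1/2}(L'\,dB+dB'\,L).
\end{equation}
For $q\times k$ matrices $L$ and $B$, the It\^o rule reads
\begin{equation}\label{itorule}
(L'\,dB+dB'\,L)^2=\left[(k+2)L'L+|L|^2I_k\right]dt.
\end{equation}
Inserting both formulae, with $k=r$, in $dQ=-Q\,dG\,Q+Q\,dG\,Q\,dG\,Q$ gives (\ref{dQ}).

Let $E$ consist of the first $k$ columns of $I_r$. The matrix $\Omega:=G^{1/2}E\,(G^{(k)})^{-1/2}$ has orthonormal columns. Multiply (\ref{dG}) by $\Omega'$ on the left and $\Omega$ on the right. This shows that $G^{(k)}$ satisfies (\ref{dG}) with $L\Omega$ and $dB\,\Omega$ in place of $L$ and $dB$. By (\ref{itorule}),
$$
d\log\det G^{(k)}=\left[2k\delta_t-\left(1+\frac{k+1}N\right)|L\Omega|^2\right]dt+dM^k,\qquad d\langle M^k\rangle=\frac4N|L\Omega|^2\,dt.
$$
Finally $|L\Omega|^2\leq|L|^2=2Nc_t$, with equality for $k=r$.
\end{proof}

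If $M_0=0$ and $\langle M\rangle\leq8\gamma$, the maximal inequality for $\exp(\pm\nu M-\nu^2\langle M\rangle/2)$ shows that
\begin{equation}\label{lln}
\sup_t\left(|M_t|-\epsilon\gamma_t\right)<\infty\quad\mbox{a.s., for every }\epsilon>0.
\end{equation}

\subsection{Uniform Moment Estimates}

\begin{lem}\label{l-moment}
For constant inflation, under {\rm(H2)} and for all $t\geq0$,
$$
\EE\left(\|P_t\|^{5/4}\,|\,\Fa_0\right)\leq K,\qquad\EE\left(\int_t^{t+1}\tr(P_uS_uP_u)\,du\,\Big|\,\Fa_0\right)\leq K.
$$
\end{lem}

\begin{proof}
Fix $T$ and a unit vector $\vartheta_T$, and solve $\partial_t\vartheta=-(A+\delta I-\Pi S)'\vartheta$ on $[0,T]$. For $\epsilon>0$ put $\chi:=\epsilon+\vartheta'P\vartheta$ and $\psi:=\epsilon+(2\vee\|P_0\|)\,\vartheta'\Pi\vartheta$. Then $\chi_0\leq\psi_0$ and $\partial_t\psi\geq2|H\Pi\vartheta|^2$, while
$$
d\chi=\left[2(H\Pi\vartheta)'HP\vartheta-|HP\vartheta|^2\right]dt+dM,\qquad d\langle M\rangle\leq\frac4N\,\chi\,|HP\vartheta|^2\,dt.
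$$
Take $k=5/4$, so that $1-2(k-1)/N\geq1/2$. It\^o's formula gives $d\chi^k\leq k\chi^{k-1}\,d\psi+dM$. Since $kx^{k-1}-(k-1)x^k\leq1$ for $x\geq0$, it follows that $d(\chi^k\psi^{1-k})\leq d\psi+dM$. Hence $\EE(\chi_T^k|\Fa_0)\leq\psi_T^k$, which proves the first bound. The second follows from the first by taking the trace in (\ref{ricc}) and localising.
\end{proof}

For integers $n\geq0$ put $\varpi_n:=\exp\int_n^{n+1}\|A_u-P_uS_u\|\,du$. This bounds $\|\Ea_{n,u}^{\pm1}\|$ for $u\in[n,n+1]$. For constant inflation, Lemma~\ref{l-moment} and the Borel-Cantelli lemma give
\begin{equation}\label{tempered}
\|P_n\|=O(n),\qquad\log\varpi_n=o(n).
\end{equation}

\subsection{A Comparison Lemma}

We consider solutions on $[s,\infty[$ of the equation
\begin{equation}\label{forced}
\partial_ty_t=G_tC_t'(f_t-C_ty_t),\qquad\mbox{and we put}\qquad V_t:=y_t'Q_ty_t=\|U_ty_t\|_t^2.
\end{equation}
Here $f$ is continuous and adapted, and $y_s$ is $\Fa_s$-measurable. This equation arises in two ways.
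\begin{itemize}
\item[(F1)] A constant vector $y$ solves (\ref{forced}) with $f_t=C_ty$.
\item[(F2)] If $z=U_sy_s+\tilde z$, then $\Ea_{s,t}z=U_ty_t+\Phi_{s,t}\tilde z$, where $y$ solves (\ref{forced}) with $f_t=-H_t\Phi_{s,t}\tilde z$.
\end{itemize}
Let $v_s$ be positive and $\Fa_s$-measurable, with $v_s\geq V_s$. For $p\geq0$ and $t\geq s$ define
$$
g^p_t:=g_t+p\,(t+2\gamma_t),\qquad v^p_t:=e^{2(g^p_t-g^p_s)}v_s+\int_s^te^{2(g^p_t-g^p_u)}|f_u|^2\,du.
$$

\begin{lem}\label{l-comparison}
Let $0<p\leq1/2$.
\begin{enumerate}
\item[(a)] If $\sup_t\EE(c_t|\Fa_0)\leq K$, then $\EE\left((V_t/v^p_t)^p\,|\,\Fa_0\right)\leq K/p^2$, with a new $K$ that does not depend on $s$, $t$ or $(y_s,f,v_s)$.
\item[(b)] For each integer $s\geq0$, let at most $d$ triples $(y_s,f,v_s)$ be given. Almost surely, $V_t\leq e^{o(t+\gamma_t)}\,v^0_t$ as $t\to\infty$, uniformly over all these triples with $s\leq t$.
\end{enumerate}
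\end{lem}

\begin{proof}
By (\ref{dQ}),
\begin{equation}\label{dV}
dV=\left[2(c-\delta_t)V-\left(1-\frac{r+2}N\right)|Cy|^2+2(Cy)'f\right]dt+dM,\qquad d\langle M\rangle=\frac4N|Cy|^2V\,dt.
\end{equation}
Put $w:=V/v^p$ and $\sigma:=|Cy|^2/v^p$. We have $\sigma\leq2Ncw$, and therefore $2(Cy)'f/v^p\leq2Nc+w|f|^2/v^p$. The key fact is that $r\leq N$ for every ensemble size, so the coefficient of $|Cy|^2$ in (\ref{dV}) is at most $2/N$. Thus
$$
dw\leq\left[\frac2N\sigma+2Nc-(2p+4pc)w\right]dt+dM,\qquad d\langle w\rangle=\frac4N\sigma w\,dt.
$$
The drift of $\rho:=(1+w)^p$ is then at most
$$
p(1+w)^{p-1}\left[\frac{2\sigma}N\,\frac{1+pw}{1+w}+2Nc-(2p+4pc)w\right]\leq p(1+w)^{p-1}\left[4c+2Nc-2pw\right].
$$
We conclude that
\begin{equation}\label{drho}
d\rho\leq\left[2+2(N+2)c-2p^2\rho\right]dt+dM,\qquad\rho_s\leq2.
\end{equation}
Localising $e^{2p^2t}\rho_t$ and using Fatou's lemma proves (a).

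For (b), let $\alpha_t:=1+2(t-s)+2(N+2)(\gamma_t-\gamma_s)$. By (\ref{drho}), the process $\rho\alpha^{-2}+\alpha^{-1}$ is a non-negative local supermartingale that starts below $3$. So $\sup_t\rho_t\alpha_t^{-2}$ is finite, and it exceeds $(1+s)^2$ with probability at most $3(1+s)^{-2}$. By the Borel-Cantelli lemma, $\rho_t/(1+t+\gamma_t)^4$ is almost surely bounded over all triples and all $t\geq s$. Since $v^p_t\leq e^{2p(t+2\gamma_t)}v^0_t$, letting $p\to0$ along a sequence proves (b).
\end{proof}

\section{Spectral Analysis of the Riccati Diffusion}\label{s-spectrum}

For constant inflation, $\beta$ is given by (\ref{beta}). For the self-tuning rule we have $g_t=-\delta t$, and we put $\beta:=-\delta$. In both cases let $\Lambda_t:=\diag(e^{(a_j\vee\beta)t})_{j\leq r}$.

\begin{prop}\label{p-spectrum}
Assume that there is no explosion and that $\log^+\|P_n\|=o(n)$ along the integers. Then almost surely
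$$
\frac{g_t}t\to\beta,\qquad\frac{m\gamma_t}t\to\sum_{j\leq r}(a_j-\beta)^+,\qquad\log\left\|\left(\Lambda_t^{-1}Q_t\Lambda_t^{-1}\right)^{\pm1}\right\|=o(t),
$$
and $t^{-1}\log\lambda_j(P_t)\to-2(\beta-a_j)^+$ for $j\leq r$.
\end{prop}

\begin{proof}
\emph{Lower bound on $\gamma$.} We have $(G_n)_{jj}=(\theta^j_n)'P_n\theta^j_n\leq e^{-2a_jn+o(n)}$. Hadamard's inequality, (\ref{logdet}) and (\ref{lln}) give
$$
m\gamma_n+kg_n\geq(a_1+\dots+a_k)\,n-o(n+\gamma_n),\qquad0\leq k\leq r.
$$
Substitute $g_n=\gamma_n-\delta n$ or $g_n=-\delta n$, according to the case, and maximise over $k$. Since $\gamma$ is non-decreasing, we obtain along all real times
\begin{equation}\label{lower}
\liminf_t\frac{m\gamma_t}t\geq\sum_{j\leq r}(a_j-\beta)^+,\qquad\liminf_t\frac{g_t}t\geq\beta.
\end{equation}

\emph{Upper bound on $\gamma$.} Apply Lemma~\ref{l-comparison}(b) to (F1), with $s=0$ and $y$ the $j$-th coordinate vector. Here $|f_u|\leq e^{a_ju+o(u)}$, so (\ref{lower}) gives
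\begin{equation}\label{diagonal}
\log(Q_t)_{jj}\leq2g_t+2(a_j-\beta)^+t+o(t+\gamma_t).
\end{equation}
The case $k=r$ of (\ref{logdet}), together with (\ref{lln}), gives
\begin{equation}\label{detQ}
\log\det Q_t=2m\gamma_t+2rg_t+o(t+\gamma_t).
\end{equation}
By Hadamard's inequality, $m\gamma_t\leq t\sum_{j\leq r}(a_j-\beta)^++o(t+\gamma_t)$. With (\ref{lower}), this proves the first two limits.

\emph{Eigenvalues.} By (\ref{diagonal}) and (\ref{detQ}), the positive definite matrix $\widehat Q_t:=\Lambda_t^{-1}Q_t\Lambda_t^{-1}$ has trace at most $e^{o(t)}$ and determinant $e^{o(t)}$. So all its eigenvalues are $e^{o(t)}$. By (\ref{basis}),
$$
P_t=\Theta^{(r)}_t\,\widehat D_t\,\widehat Q_t^{-1}\,\widehat D_t\,(\Theta^{(r)}_t)',\qquad\widehat D_t:=\diag\left(e^{-(\beta-a_j)^+t}\right)_{j\leq r},
$$
where $\Theta^{(r)}_t$ consists of the first $r$ columns of $\Theta_t$. Its singular values are $e^{o(t)}$, and the min-max principle gives the last claim.
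\end{proof}

Theorem~\ref{t-spectrum} follows from this proposition and (\ref{tempered}).

\section{Stability Analysis of the Exponential Semigroup}\label{s-stab}

\subsection{Upper Estimates}

\begin{prop}\label{p-upper}
Under the assumptions of Proposition~\ref{p-spectrum}, almost surely
\begin{equation}\label{upper}
\|\Ea_{s,t}\|\leq\exp\left[a^\star(t-s)+o(t)\right],
\end{equation}
uniformly over the integers $s\in[0,t]$. For constant inflation under {\rm(H2)}, this holds uniformly over all real $s\in[0,t]$.
\end{prop}

\begin{proof}
By Proposition~\ref{p-spectrum}, $\|P_t\|\leq e^{o(t)}$, $\gamma_t=O(t)$, and $g_t-g_u=\beta(t-u)+o(t)$ uniformly in $u\leq t$. We apply Lemma~\ref{l-comparison}(b) to (F2) with $z=\Phi_se_j$.

If $j\leq r$ and $a_j>\beta$, take $\tilde z=0$ and $v_s=(Q_s)_{jj}=e^{2a_js+o(s)}$. Then $V_t\leq e^{2\beta(t-s)+2a_js+o(t)}$.

Otherwise $a_j\leq a^\star$. Take $\tilde z=z$, $y_s=0$ and $v_s=e^{2a_js}$. Then
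$$
V_t\leq e^{o(t)}\left(e^{2\beta(t-s)+2a_js}+\int_s^te^{2\beta(t-u)+2a_ju}\,du\right)\leq e^{2a^\star(t-s)+2a_js+o(t)}.
$$

In both cases (\ref{norms}) gives $|\Ea_{s,t}\Phi_se_j|\leq e^{a^\star(t-s)+a_js+o(t)}$, and (\ref{upper}) follows from (\ref{basis}). For real $s$, use $\|\Ea_{s,t}\|\leq\varpi_{\lfloor s\rfloor}\|\Ea_{\lfloor s\rfloor,t}\|$ and (\ref{tempered}).
\end{proof}

\subsection{Lower Estimates}

In the rest of this section and in the next one, the inflation is constant.

\begin{lem}\label{l-blind}
Suppose that $j>r$ or $a_j<\beta$, and let $0<\epsilon<1$. Almost surely, for all large $t$,
$$
|\Ea_{s,t}'\theta^j_t|\geq|\theta^j_s|/2\quad\mbox{for all }s\in[\epsilon t,t].
$$
\end{lem}

\begin{proof}
We have $\partial_u(\Ea_{s,u}'\theta^j_u)=-\Ea_{s,u}'S_uP_u\theta^j_u$. If $j>r$, then $P_u\theta^j_u=0$ and the claim follows. If $j\leq r$ and $a_j<\beta$, then $a^\star=\beta$, and Proposition~\ref{p-spectrum} gives
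$$
|P_u\theta^j_u|^2\leq\|P_u\|\,(G_u)_{jj}\leq e^{-2\beta u+o(u)}.
$$
By (\ref{upper}), $|\Ea_{s,t}'\theta^j_t-\theta^j_s|\leq e^{-\beta s+o(t)}$. For $s\geq\epsilon t$ this is exponentially smaller than $|\theta^j_s|=e^{-a_js+o(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-exponent}]
The upper bound is (\ref{upper}) with $s=0$. For the lower bound, Liouville's formula gives $\det\Ea_s=e^{-2N\gamma_s}\det\Phi_s$. Hence
$$
\|\Ea_s^{-1}\|\leq\|\Ea_s\|^{d-1}/\det\Ea_s\leq e^{Ks+o(s)}.
$$
Choose $j$ as in Lemma~\ref{l-blind} with $a_j=a_\star$. Then
$$
\|\Ea_t\|\geq\frac{\|\Ea_{\epsilon t,t}\|}{\|\Ea_{\epsilon t}^{-1}\|}\geq\exp\left[a_\star(1-\epsilon)t-K\epsilon t-o(t)\right],
$$
and we let $\epsilon\to0$.

Now suppose that $r=N$ and $a_N\geq\beta$. Take $f=0$ and $y_0\neq0$ in (\ref{dV}). We get
$$
d\log V=2\,dg-\left(1-\frac rN\right)\frac{|Cy|^2}V\,dt+dM=2\,dg+dM,\qquad\langle M\rangle\leq8\gamma.
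$$
So $V_t=e^{2\beta t+o(t)}$. Since $\lambda_r(P_t)=e^{o(t)}$, (\ref{norms}) shows that the lower limit is at least $\beta$. It is also at least $a_\star\geq a_{r+1}$, so the limit is $a^\star$.

Finally, the Gaussian sample mean $\overline X_0$ is independent of $\mathbf X_0$. By (\ref{error}) and (\ref{anomaly}), it is therefore independent of the pair $(\Ea_t,\,Z_t-\Ea_t\overline X_0)$. Given this pair, the component of $Z_t$ along a top left singular vector of $\Ea_t$ is Gaussian, with variance at least $\|\Ea_t\|^2\lambda_d(\mathrm{Cov}\,\overline X_0)$. The bound on the Gaussian density gives the last assertion.
\end{proof}

\section{Stochastic Ornstein-Uhlenbeck Processes}\label{s-ou}

Let $\Ga$ be the $\sigma$-field generated by $\Fa_0$ and $W$. The path of $P$ is $\Ga$-measurable. By (\ref{error}), given $\Ga$ the error $Z_t$ is Gaussian, with mean $\Ea_tZ_0$ and covariance
\begin{equation}\label{Sigma}
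\Sigma_t=\int_0^t\Ea_{u,t}\left[R+\left(1+\frac1m\right)P_uS_uP_u\right]\Ea_{u,t}'\,du.
\end{equation}

\begin{prop}\label{p-tight}
If $m>n_0$ and $m\delta>h$, then the family $\left(\EE(|Z_t|^2\,|\,\Ga)\right)_{t\geq0}$ is tight.
\end{prop}

The proof is given in Appendix~\ref{a-tight}.

\begin{prop}\label{p-escape}
If $a_\star=0$ and $R$ is positive definite, then $T^{-1}\int_0^T\PP(|Z_t|\leq x)\,dt\to0$ for every $x>0$.
\end{prop}

\begin{proof}
Choose $j$ as in Lemma~\ref{l-blind} with $a_j=0$, and put $\phi_t:=|\theta^j_t|^2=e^{o(t)}$. That lemma and (\ref{Sigma}) give, for large $t$,
$$
\|\Sigma_t\|\geq\frac{\lambda_d(R)}{4\phi_t}\int_{t/2}^t\phi_u\,du.
$$
For $t\in[T,2T]$ the last integral is at least $\int_T^t\phi_u\,du$. So, for large $T$,
$$
\int_{T+1}^{2T}\frac{dt}{\|\Sigma_t\|}\leq\frac4{\lambda_d(R)}\,\log\frac{\int_T^{2T}\phi_u\,du}{\int_T^{T+1}\phi_u\,du}=o(T).
$$
Also $\PP(|Z_t|\leq x\,|\,\Ga)\leq1\wedge(x\|\Sigma_t\|^{-1/2})$. The Cauchy-Schwarz inequality and dominated convergence give $T^{-1}\int_T^{2T}\PP(|Z_t|\leq x)\,dt\to0$. Summing over dyadic intervals ends the proof.
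\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
In case (i) we have $r\geq n_0$, so $a_{r+1}<0$. We also have $\beta<0$, and thus $a^\star<0$. Theorem~\ref{t-exponent} and Proposition~\ref{p-tight} give the two conclusions.

Consider case (ii). If $m\leq n_0$, then $a_\star\geq a_{r+1}\geq0$. Otherwise $m>n_0$ and $m\delta<h$, so $\beta>0$. A zero exponent then gives $a_\star\geq0$. If instead $N=n_0$, there are two possibilities. Either $a_N<\beta$, and then $a_\star\geq a_N\geq0$. Or $a_N\geq\beta$, and then $t^{-1}\log\|\Ea_t\|\to a^\star>0$.

In all cases, Theorem~\ref{t-exponent} shows that $\|\Ea_t\|$ grows exponentially, or else $a_\star=0$. In the first event, its last assertion gives $|Z_t|\to\infty$ in probability. In the second, Proposition~\ref{p-escape} applies.
\end{proof}

\section{Ensemble Kalman-Bucy Filters}\label{s-enkf}

\subsection{Self-Tuning Inflation}

\begin{proof}[Proof of Theorem~\ref{t-tuned}]
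Here $c_t-\delta_t=-\delta$. Put $\widetilde Q_t:=e^{2\delta t}Q_t$, $\widetilde C_t:=e^{\delta t}C_t$ and $n:=N+r+2$. Equation (\ref{dQ}) becomes the Wishart equation
\begin{equation}\label{wishart}
d\widetilde Q=\frac nN\,\widetilde C'\widetilde C\,dt-\frac1{\sqrt N}\left[\widetilde C'\,dB\,\widetilde Q^{1/2}+\widetilde Q^{1/2}\,dB'\,\widetilde C\right].
\end{equation}
Consider a bounded time interval, cut at the explosion time. On it, $\tr\widetilde Q$ is bounded, because it is non-negative and has a bounded drift. Also $\log\det\widetilde Q_t=\log\det Q_0+2m\gamma_t-M^r_t$ is bounded below, by (\ref{lln}). So $G$ is bounded, and there is no explosion.

Let $\widetilde W$ be a $q\times n$ Wiener process. Define $d\widetilde\Xi=\widetilde C'\,d\widetilde W$, with an $\Fa_0$-measurable initial value such that $\widetilde\Xi_0\widetilde\Xi_0'=NQ_0$. By It\^o's formula and L\'evy's theorem, $\widetilde\Xi\widetilde\Xi'/N$ is a weak solution of (\ref{wishart}) as long as it is positive definite. The coefficients are locally Lipschitz on the open cone, and $\widetilde Q$ never leaves that cone. So the two processes have the same law given $\Fa_0$. The columns of $\widetilde\Xi_t$ are independent and Gaussian, with covariance
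$$
\widetilde O_t:=\int_0^t\widetilde C_s'\widetilde C_s\,ds=e^{2\delta t}U_t'O_tU_t.
$$
When $r=d$, conjugating by $e^{-\delta t}U_t^{-1}$ gives the stated law of $P_t^{-1}$.

For general $r$, suppose first that an $r\times n$ Gaussian matrix $\Xi$ has independent entries of unit variance. Then $1/[(\Xi\Xi')^{-1}]_{11}$ is the squared distance from the first row to the span of the others. Given those rows, it is non-central $\chi^2$ with $n-r+1=N+3$ degrees of freedom. Its inverse therefore has mean at most $1/m$. After a linear change of variables, this gives $\EE((\widetilde\Xi_t\widetilde\Xi_t')^{-1}|\Fa_0)\leq\widetilde O_t^{-1}/m$ for $t\geq\tau$. By (\ref{obs}),
$$
\EE(P_t\,|\,\Fa_0)\leq U_t(U_t'O_tU_t)^{-1}U_t'\leq O_t^{-1}\leq\alpha^{-1}e^{2\delta\tau}I,\qquad t\geq\tau.
$$
By the Borel-Cantelli lemma, $\|P_t\|=O(t^2)$ along the integers. Propositions~\ref{p-spectrum} and~\ref{p-upper}, with $\beta=-\delta$, give the two asymptotic statements.
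\end{proof}

\subsection{Nonlinear Signals}

\begin{proof}[Proof of Corollary~\ref{c-nonlinear}]
The coefficients $(A_t,H_t)$ satisfy (H1). The vector $\Phi_t\mathsf F(x_0)=\mathsf F(x_t)$ is bounded. By Poincar\'e recurrence it returns arbitrarily close to $\mathsf F(x_0)\neq0$. So one Lyapunov exponent is zero.

The processes $(\mathscr X_t-x_t)/\varepsilon$ and $(X^i_t-x_t)/\varepsilon$ solve (\ref{nonlinear}) with $\varepsilon=1$ and with $\mathsf F$ and $\mathsf H$ replaced by
$$
z\mapsto\varepsilon^{-1}\left[\mathsf F(x_t+\varepsilon z)-\mathsf F(x_t)\right],\qquad z\mapsto\varepsilon^{-1}\left[\mathsf H(x_t+\varepsilon z)-\mathsf H(x_t)\right].
$$
On every ball, these maps and their derivatives converge to those of $z\mapsto A_tz$ and $z\mapsto H_tz$, uniformly in $t$. The limiting system is (\ref{model})--(\ref{enkf}), which does not explode. Stopping at the exit from a large ball and applying Gronwall's lemma, we get $(\overline X_t-\mathscr X_t)/\varepsilon\to Z_t$ in probability for each $t$. The left-hand property in the corollary is therefore equivalent to the tightness of $(Z_t)_{t\geq0}$. Theorem~\ref{t-main} ends the proof.
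\end{proof}

\appendix

\section{Proof of Proposition~\ref{p-tight}}\label{a-tight}

Since $m\delta>h$, we can choose $\eta>0$ so small that
$$
\bar c:=\delta-3\eta>0,\qquad a_{n_0+1}<-2\eta,\qquad h_\eta:=\sum_{j\leq d}(a_j+3\eta)^+<m\bar c.
$$
Define
$$
\Delta_t:=\max_{0\leq u\leq t}\left[\gamma_t-\gamma_u-\bar c\,(t-u)\right].
$$
Fix $p>0$ with $p\leq1/2$ and $p(2\bar c+1)\leq\eta$. Then
\begin{equation}\label{gp}
g^p_t-g^p_u\leq2\Delta_t-2\eta(t-u),\qquad0\leq u\leq t.
\end{equation}

\subsection{Moderate Families}

Consider non-negative random variables $Y_{s,t}$, indexed by real $t\geq0$ and integers $s\in[0,t]$. Call the family \emph{moderate} if, for each $\epsilon>0$, the variables $\max_se^{-\epsilon(t-s)}Y_{s,t}$ form a tight family in $t$. Sums, products and positive powers of moderate families are moderate. We use two criteria.
\begin{itemize}
\item[(M1)] If $(Y_t)_{t\in\RR}$ is stationary and $\log^+Y_t=o(|t|)$, then the families $Y_s$ and $Y_t$ are moderate. Indeed, $\sup_{u\leq t}e^{-\epsilon(t-u)}Y_u$ is finite and its law does not depend on $t$.
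\item[(M2)] Suppose that $\PP(Y_{s,t}>x\,|\,\Fa_0)\leq Y^\circ_{s,t}\,x^{-k}$ for some $k>0$ and all $x>0$, where $Y^\circ$ is moderate. Then $Y$ is moderate, by a union bound over $s$.
\end{itemize}
By (M2) and Lemma~\ref{l-moment}, the families $\|P_t\|$ and $\iota_s:=1+\int_s^{s+1}\tr(P_uS_uP_u)\,du$ are moderate. So is $\varpi_s$, because
$$
\PP\left(\max_s\left[\int_s^{s+1}\|P_u\|\,du-\epsilon(t-s)\right]>x\,\Big|\,\Fa_0\right)\leq K\sum_{n\geq0}(x+\epsilon n)^{-5/4}\underset{x\to\infty}{\longrightarrow}0.
$$

\subsection{Bursts of Sampling Error}

\begin{lem}\label{l-burst}
The families $e^{\Delta_s}$ and $e^{\Delta_t}$ are moderate.
\end{lem}

\begin{proof}
Choose $\nu\in\,]0,1/r]$ and $h'$ with $h_\eta<h'<(m-2\nu)\bar c$. For real $s\leq t$ put
$$
\Gamma_{s,t}:=\int_s^te^{6\eta(u-s)}\Phi_{s,u}'\Phi_{s,u}\,du,\qquad\ell_t:=\sup_{s\leq t}\left[\tfrac12\log\det(I+\Gamma_{s,t})-h'(t-s)\right]\geq0.
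$$
We have $\Phi_{s,u}=\Theta^\circ_uD_{u-s}(\Theta^\circ_s)^{-1}$. So (\ref{oseledets}) gives, for every $\epsilon>0$,
$$
\tfrac12\log\det(I+\Gamma_{s,t})\leq h_\eta(t-s)+\epsilon(|s|+|t|)+K_\epsilon.
$$
Hence the stationary process $\ell_t$ is finite and $o(|t|)$. By (M1), $e^{\nu\ell_s}$ and $e^{\nu\ell_t}$ are moderate.

Put $\varphi_u:=\gamma_u-\bar cu$. Let $s$ be the integer part of a point where $\varphi$ attains its minimum on $[0,t]$. Since $\gamma$ is non-decreasing, this minimum is at least $\varphi_s-\bar c$. So $\varphi_u-\varphi_s\geq-\bar c$ on $[s,t]$, and $\varphi_t-\varphi_s\geq\Delta_t-\bar c$. With $\tau_s:=\inf\{u\geq s:\varphi_u-\varphi_s\leq-\bar c-1\}$, it follows that
\begin{equation}\label{union}
\{\Delta_t>x+\bar c\}\subset\bigcup_{s=0}^{\lfloor t\rfloor}\left\{\tau_s>t,\ \ \gamma_t-\gamma_s>\bar c\,(t-s)+x\right\}.
\end{equation}

Fix an integer $s\leq t$, and write $T:=t\wedge\tau_s$. For $u\geq s$ put $\widetilde Q_u:=e^{-2(g_u-g_s)}G_s^{1/2}Q_uG_s^{1/2}$, so that $\widetilde Q_s=I$. By (\ref{dQ}), the drift of $\widetilde Q$ is
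$$
\left(1+\frac{r+2}N\right)e^{-2(g_u-g_s)}\,\widetilde U'\Phi_{s,u}'S_u\Phi_{s,u}\widetilde U,\qquad\mbox{where }\ \widetilde U:=U_sG_s^{1/2},\quad\widetilde U\widetilde U'=P_s.
$$
For $u\leq\tau_s$ we have $e^{-2(g_u-g_s)}\leq Ke^{6\eta(u-s)}$. Localisation and Fatou's lemma give $\EE(\widetilde Q_T|\Fa_s)\leq I+K\widetilde U'\Gamma_{s,t}\widetilde U$. Since $r\nu\leq1$, the function $\det^\nu$ is concave and increasing on the positive cone. Therefore
$$
\EE\left((\det\widetilde Q_T)^\nu\,|\,\Fa_s\right)\leq(1+K\|P_s\|)\det(I+\Gamma_{s,t})^\nu.
$$
By Lemma~\ref{l-ito}, $\log\det\widetilde Q_u=2m(\gamma_u-\gamma_s)+M_u$, where $M_s=0$ and $\langle M\rangle_u=8(\gamma_u-\gamma_s)$. Thus
$$
e^{\nu(m-2\nu)(\gamma_T-\gamma_s)}=(\det\widetilde Q_T)^{\nu/2}\left(e^{-\nu M_T-\nu^2\langle M\rangle_T/2}\right)^{1/2}.
$$
The Cauchy-Schwarz inequality and Lemma~\ref{l-moment} now give
$$
\EE\left(e^{\nu(m-2\nu)(\gamma_T-\gamma_s)}\,|\,\Fa_0\right)\leq K\det(I+\Gamma_{s,t})^{\nu/2}\leq Ke^{\nu\ell_t+\nu h'(t-s)}.
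$$
Apply Markov's inequality to each event in (\ref{union}). The sum over $s$ converges because $h'<(m-2\nu)\bar c$. We obtain
$$
\PP(\Delta_t>x+\bar c\,|\,\Fa_0)\leq Ke^{\nu\ell_t}\,e^{-\nu(m-2\nu)x}
$$
for all real $x$ and all $t\geq0$. Criterion (M2) ends the proof.
\end{proof}

\subsection{End of the Proof}

Let $\pi^\circ_t$ project on the Oseledets spaces with non-negative exponents at time $t$, along the remaining ones. By (\ref{oseledets}), the stationary process
$$
\kappa_t:=1+\sup_{u\leq t}e^{-\eta(t-u)}\|\Phi_{t,u}\pi^\circ_t\|+\sup_{u\geq t}e^{2\eta(u-t)}\|\Phi_{t,u}(I-\pi^\circ_t)\|
$$
is finite and satisfies $\log\kappa_t=o(|t|)$. So $\kappa_s$ is moderate.

Let $\pi_t$ project on the span of $\Phi_te_1,\dots,\Phi_te_{n_0}$, along the span of the other $\Phi_te_j$. Since $r\geq n_0$, its range lies in $\ran P_t$ and its kernel is that of $\pi^\circ_t$. In the basis $\mathbf b$, the matrix of $\pi_0-\pi^\circ_0$ has non-zero entries only at positions $(i,j)$ with $i>n_0\geq j$. As $a_i<0\leq a_j$ at these positions, (\ref{oseledets}) shows that $\|\pi_t-\pi^\circ_t\|\leq K$ for $t\geq0$. We have
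$$
\pi_t=(I+\pi_t-\pi^\circ_t)\,\pi^\circ_t,\qquad I-\pi_t=(I-\pi^\circ_t)(I-\pi_t+\pi^\circ_t),
$$
and both families of projections are carried along by $\Phi$. Therefore
\begin{equation}\label{dichotomy}
\|\Phi_{s,u}\pi_s\|\leq K\kappa_se^{\eta(s-u)}\quad(0\leq u\leq s),\qquad\|\Phi_{s,u}(I-\pi_s)\|\leq K\kappa_se^{-2\eta(u-s)}\quad(u\geq s).
\end{equation}

Let $z$ be a coordinate vector of $\RR^d$. We first show that $\|\pi_sz\|_s$ is moderate. Use (F1) on the interval $[0,s]$, with the $\Fa_0$-measurable vector $y$ defined by $U_uy=\Phi_{s,u}\pi_sz$, and with $v_0=1+V_0$. By (\ref{gp}) and (\ref{dichotomy}),
$$
v^p_s\leq K\kappa_s^2e^{4\Delta_s}\left(e^{-2\eta s}+\int_0^se^{-2\eta(s-u)}\,du\right)\leq K\kappa_s^2e^{4\Delta_s}.
$$
The ratio $V_s/v^p_s$ is moderate by Lemma~\ref{l-comparison}(a) and (M2). By Lemma~\ref{l-burst}, $\|\pi_sz\|_s^2=V_s$ is moderate.

Next use (F2) on $[s,t]$, with $U_sy_s=\pi_sz$, $\tilde z=(I-\pi_s)z$ and $v_s=1+\|\pi_sz\|_s^2$. By (\ref{gp}) and (\ref{dichotomy}),
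$$
v^p_t\leq e^{4\Delta_t}\left[v_s+K\kappa_s^2\,(t-s)\right]e^{-4\eta(t-s)}.
$$
The ratio $V_t/v^p_t$ is again moderate, and $|\Ea_{s,t}z|\leq\|P_t\|^{1/2}V_t^{1/2}+K\kappa_se^{-2\eta(t-s)}$. It follows that $e^{2\eta(t-s)}\|\Ea_{s,t}\|$ is moderate.

For $u\in[s,s+1]$ with $u\leq t$, we have $\|\Ea_{u,t}\|\leq\varpi_s\|\Ea_{s,t}\|$. So (\ref{Sigma}) gives
$$
\EE(|Z_t|^2\,|\,\Ga)\leq K\sum_{s=0}^{\lfloor t\rfloor}\|\Ea_{s,t}\|^2\,\varpi_s^2\,\iota_s=\sum_{s=0}^{\lfloor t\rfloor}e^{-4\eta(t-s)}\,Y_{s,t}
$$
for a moderate family $Y$. The right-hand side is tight in $t$. \qed

\end{document}
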